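\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\begin{center}
{\large\bf Hamiltonian Duality, Lorentz Invariance and Causality\\ in Higher Dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For self-interacting $p$-forms in $D=2p+2$, the Hamiltonian form makes duality manifest, but neither Lorentz invariance nor causality. We show that the differential equation which enforces Lorentz invariance in $D=4$ does so in every higher even dimension, once one of its two variables is built from the timelike eigenvalue of the free stress tensor. This yields closed-form Born--Infeld and ModMax Hamiltonians, also for the $D=10$ chiral 4-form. We then reduce causality to two bounds on a Hessian. The standard extensions of nonlinear electrodynamics to $D=8,12,\dots$ all violate them. We exhibit real analytic theories that obey them at all field strengths, and prove that any weak-field theory whose quartic term obeys strict forward positivity has a causal continuation to arbitrarily strong fields.
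\end{abstract}

Duality invariant electrodynamics in $D=4$ and chiral 2-form dynamics in $D=6$ are well understood. Their Hamiltonians depend on two rotational scalars, Lorentz invariance is a single first order equation in these \cite{BB,DSa,BH}, and the causal solutions have been identified \cite{RT,RT6}. Less is known for $D\geq 8$, where the invariants are so numerous (41 in $D=8$, 81 in $D=10$ \cite{HLS}) that the Hamiltonian calculation of \cite{DSa} was not attempted. Lorentz invariant models can be parametrized by an invariant function of an auxiliary self-dual field \cite{IZ,AEM,HLS}, and each $D=4$ model has a standard extension to $D=8,12,\dots$ \cite{GR,BLM,BLST,K}. However, for chiral forms in $D\geq10$, interacting Hamiltonians with a free limit have been given explicitly only as expansions \cite{BLM2,HLS}, and we know of no interacting model in $D\geq8$ that has been shown to be causal. Here we address both questions, for any even $D\geq 8$ and any number of fields, with no derivatives of the field strengths in the interaction. We need three tools: (a) the Dirac--Schwinger condition \cite{DS}, (b) the auxiliary field just mentioned, and (c) the minimum of the free energy density over all Lorentz frames.

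Let $d=D-1=2p+1$. The canonical variable $B$ consists of $N$ divergence-free spatial $p$-forms if $p$ is even (chiral fields), or $N$ doublets of them if $p$ is odd \cite{HT}. We regard it as one Euclidean vector. With $J$ the unit antisymmetric matrix on the doublet index, define
\be
C(k)B\equiv k_iC^iB=*(k\wedge B)\quad(p\ \mbox{even}),\qquad C(k)B=J*\!(k\wedge B)\quad(p\ \mbox{odd}).
\ee
The $C^i$ are symmetric, and $C^iC^jB=\iota_i(dx^j\wedge B)$. Their commutators generate rotations, so $\exp\theta C(n)$, with $n$ a unit vector, represents a boost. Since $C(n)^2$ projects on the forms with no leg along $n$, every field splits into orthogonal parts of boost weight $\pm1$ and $0$,
\be
B=B_++B_0+B_-\,,\qquad C(n)B=B_+-B_-\,.
\ee
For $m\perp n$, $C(m)$ exchanges the weight zero subspace with its complement. Any Lorentz transformation $g$ is a rotation times a boost, so that
\be
g^Tg=G(z,n),\qquad G(z,n)B\equiv zB_++B_0+z^{-1}B_-\,,
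\label{G}
\ee
for some $n$ and some $z>0$.

The bracket $\{B({\bf r}),B({\bf r}')\}=-C^i\partial_i\delta({\bf r}-{\bf r}')$ and a rotation invariant density $H(B)$ give
\be
\dot B+C^i\partial_iE=0,\qquad E\equiv H'(B).
\label{eom}
\ee
Primes on functions of a field denote the gradient and Hessian. The momentum density is $P^i(B)=\frac12B\cdot C^iB$, and the free energy density is $s\equiv\frac12|B|^2$. The duality group, $U(N)$ or $O(N)$, acts orthogonally and commutes with the $C^i$; it is a symmetry whenever it preserves $H$. As for Lorentz invariance, we have
\[
\{H({\bf r}),H({\bf r}')\}=-\left[P^i(E({\bf r}))+P^i(E({\bf r}'))\right]\partial_i\delta({\bf r}-{\bf r}'),
\]
so the Dirac--Schwinger condition takes the known form \cite{BB,BLM,BLM2}
\be
P^i(E)=P^i(B).
\label{DS}
\ee

To solve it, we use the stress tensor of the {\it free} theory, whatever $H$ may be:
\be
T^{00}=s,\qquad T^{0i}=P^i,\qquad n_in_jT^{ij}=s-|B_0|^2 .
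\label{T}
\ee
It is traceless, and $s(gB)=T^{\mu\nu}w_\mu w_\nu$, with $w$ the unit timelike vector of the new frame. Our basic invariant is
\be
\rho(B)\equiv\inf_g s(gB)=s-\max_n\ \tfrac12\left(|B_+|-|B_-|\right)^2 ,
\label{rho}
\ee
where the second form follows by minimizing over $z$ in (\ref{G}).\footnote{Minimizing a norm over a group orbit is a standard device of invariant theory \cite{KN}.} Thus $\rho$ is continuous, and $0\leq\rho\leq s$. Since $n\cdot P=\frac12(|B_+|^2-|B_-|^2)$, we have $\rho=s$ exactly when $P=0$; we then say that $B$ is at rest. A minimizing sequence in (\ref{rho}) is bounded, so every orbit contains or approaches a field at rest.

Call $B$ generic if $B_-\neq0$ for all $n$, that is, if $T^{\mu\nu}k_\mu k_\nu>0$ for all null $k$. The other fields lie on a $(d-1)$-parameter family of subspaces, each of codimension at least $\frac12\binom{2p}{p}$, or twice that for odd $p$. They therefore have positive codimension for all $D\geq8$ (at least 14 in $D=8$ and 27 in $D=10$). For generic $B$, $s(gB)$ diverges with the rapidity, so the infimum is attained: $B=\exp(\theta C(n))R$, with $R$ at rest. The rest frame pressures exceed $-\rho$ by (\ref{T}). Hence $-\rho$ is the simple, timelike, eigenvalue of $T^\mu{}_\nu$, and is analytic in $B$.

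Now set $x\equiv s+\rho$, $y\equiv s-\rho$, and split a generic field as
\be
B=\phi+\nu,\qquad \phi=R_0+\cosh\theta\,(R_++R_-),\qquad \nu=\sinh\theta\,(R_+-R_-).
\ee
Because $|R_+|=|R_-|$, both parts have $n\cdot P=0$, and $\phi\cdot\nu=0$. For $m\perp n$, the exchange property of $C(m)$ gives $m\cdot P(\phi)=\cosh\theta\;m\cdot P(R)=0$ and $m\cdot P(\nu)=0$. So both parts are at rest. Also $|\phi|^2-|\nu|^2=|R|^2=2\rho$, whence $x=|\phi|^2$ and $y=|\nu|^2$. For any other field $\hat B$, and the weights of any direction, $|\phi_+|=|\phi_-|$ implies
\[
|\hat B-\phi|^2\geq(|\hat B_+|-|\phi_+|)^2+(|\hat B_-|-|\phi_-|)^2\geq\tfrac12(|\hat B_+|-|\hat B_-|)^2 .
\]
By (\ref{rho}), $y(\hat B)\leq|\hat B-\phi|^2$, or $x(\hat B)\geq2\hat B\cdot\phi-|\phi|^2$, with equality at $\hat B=B$. The graph of $x$ thus has a supporting plane at every generic field,\footnote{In other words, $y$ is the squared distance to the cone $P=0$, and this is Asplund's convexity argument \cite{As}.} and
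\be
x'=2\phi,\qquad y'=2\nu,\qquad x''\geq0 .
\label{xy}
\ee

For $H=H(x,y)$ we then have $E=2H_x\phi+2H_y\nu$, and $P^i(E)=4H_xH_y\,\phi\cdot C^i\nu=4H_xH_yP^i(B)$. So (\ref{DS}) is just $H_xH_y=\frac14$, or
\be
(H_u)^2+uH_uH_v+v(H_v)^2=\tfrac14,\qquad u\equiv x+y=|B|^2,\qquad v\equiv xy=s^2-\rho^2 .
\label{PDE}
\ee
This is precisely the equation of \cite{DSa}, and $v$ reduces to the variable $|{\bf D}\times{\bf B}|^2$ used there when $D=4$ and $N=1$. In sum, {\it every solution of the $D=4$ equation defines a Lorentz and duality invariant Hamiltonian on the generic fields, for every $N$ and every even $D\geq8$.} The Born--Infeld and ModMax \cite{BLST} solutions become
\be
H=\sqrt{(1+s)^2-\rho^2}-1,\qquad H=s\cosh\gamma-\rho\sinh\gamma .
\label{BI}
\ee
[This does not conflict with the uniqueness of the polynomial quartic coupling in $D=10$ \cite{BLM2}, because $\rho^2$ is algebraic there, but not polynomial.]

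We turn to causality, for which $H$ may be any solution of (\ref{DS}). Define $\psi\equiv\frac12(B+E)$ and $\chi\equiv\frac12(B-E)$. These are the (twisted) self-dual and anti-self-dual parts of a spacetime $(p+1)$-form, whose closure is (\ref{eom}) together with ${\rm div}\,B=0$. They transform as $\psi\to g\psi$, $\chi\to(g^T)^{-1}\chi$. Where $1+H''$ is invertible, $\psi$ is a good variable, and $V(\psi)\equiv\frac12(s(B)-H-|\chi|^2)$ obeys $V'=\chi$. Condition (\ref{DS}) becomes $V'\cdot C^i\psi=0$, which says that $V$ is Lorentz invariant. This is the parametrization of \cite{IZ,AEM,HLS}. With $M\equiv V''$,
\be
H''=(1-M)(1+M)^{-1},\qquad M\to(g^T)^{-1}Mg^{-1}.
\label{M}
\ee
Conversely, if an invariant $V$ has $V''\geq{\rm const}>-1$ everywhere, then $\psi\mapsto B=\psi+V'$ is a global diffeomorphism, and
\be
H(B)=\tfrac12|B|^2-\min_\psi\left[2V(\psi)+|\psi-B|^2\right]
\label{Leg}
\ee
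solves (\ref{DS}) for all $B$. It is smooth or analytic if $V$ is, and has the same duality symmetry.

The phase velocities along $n$ on a constant background are the eigenvalues $c$ of $C(n)H''$. We call the background {\it causal} if, in some Lorentz frame, $H''>0$ and all these velocities lie in $[-1,1]$. A theory is causal if all its constant backgrounds are. [In that frame the linearized equations for $\delta E$ are symmetric hyperbolic, with symbol $k_0(H'')^{-1}+k_iC^i$. The symbol is definite for timelike $k$, and hence invertible also when ${\rm Im}\,k$ is timelike. Since the absence of plane waves with such $k$ is a covariant statement, no observer finds a superluminal or a complex velocity.]

The wave equation $c\,\delta B=C(n)\delta E$ reads $(c-C(n))\delta\psi+(c+C(n))M\delta\psi=0$. For $c\neq0,\pm1$, this is
\be
\left[G(z,n)+M\right]\delta\psi=0,\qquad z=\frac{c-1}{c+1}\,.
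\label{wave}
\ee
By (\ref{M}), $H''>0$ is equivalent to $-1<M<1$. In a frame where this holds the velocities are real, and $|c|>1$ corresponds to $z>0$, $z\neq1$. So there is no superluminal wave precisely when $G+M$ is invertible for all the matrices (\ref{G}). These form a connected family, on which $G+M$ is positive at $G=1$, so invertibility is the same as positivity. Finally, $g^Tg+M>0$ says that $1+M>0$ in the frame $g$. We conclude that {\it a background is causal if and only if}
\be
V''>-1\ \ \mbox{\it in every frame},\qquad V''<1\ \ \mbox{\it in at least one frame}.
\label{crit}
\ee
For a whole theory it is enough, by continuity, to verify the first bound for all $\psi$ and the second for $\psi$ at rest.

As a first application, take a solution of (\ref{PDE}) and a generic background at rest. Let $h(s)$ be the restriction of $H$ to $y=0$. From (\ref{xy}), $|y'|^2=4y$; differentiating twice at $y=0$ shows that $\Pi\equiv\frac12y''$ is a projector, and homogeneity gives $\Pi B=0$. Then
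\[
\rho''=1-2\Pi,\qquad H''=h'(1-\Pi)+\Pi/h'+h''BB^T .
\]
Suppose that $h$ obeys the $D=4$ and $D=6$ causality conditions of \cite{RT,RT6},
\be
0<h'\leq1,\qquad h''\leq0,\qquad h'+2sh''>0 .
\label{RT}
\ee
Then $H''>0$, and $M\geq\lambda\rho''$ with $\lambda=(1-h')/(1+h')\in[0,1)$. The inequality $x''\geq0$ at $gB$ says that $G+\rho''\geq0$ at $B$, so $G+M\geq(1-\lambda)G>0$. Thus {\it the conditions (\ref{RT}) make all generic backgrounds at rest causal in every dimension.} This covers both models (\ref{BI}), with $\gamma\geq0$. We make no claim for these models on backgrounds that cannot be boosted to rest, nor at the non-generic fields, where $\rho$ need not be smooth.

The standard extensions fail even at rest. They have $N=1$, odd $p\geq3$, and a Lagrangian depending only on $F\cdot F$ and $F\cdot{}^*\!F$. Equivalently \cite{BLM,K}, $V=f(\sigma)$, where
\[
\sigma^2=\tfrac14(\psi\cdot K_1\psi)^2+\tfrac14(\psi\cdot K_2\psi)^2,\qquad
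K_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad K_2=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
The $K_a$ act on the doublet. They anticommute with each other and with $J$, so $K_aG=G^{-1}K_a$. Take $n$ along $x^d$ and
\be
\psi=\left(\alpha_1\,dx^1\wedge\dots\wedge dx^p,\ \ \alpha_2\,dx^2\wedge\dots\wedge dx^{p+1}\right),\qquad\alpha_1>\alpha_2>0 .
\label{bg}
\ee
The two forms share a leg, which is impossible in $D=4$, and so $P=0$. We have $\psi\cdot K_2\psi=0$, $\psi_0=0$ and $|\psi_\pm|^2=s(\psi)$. Moreover $s=\frac12(\alpha_1^2+\alpha_2^2)$ can be made arbitrarily large at fixed $\sigma=\frac12(\alpha_1^2-\alpha_2^2)$. The Hessian is
\[
M=f'K_1+f''(K_1\psi)(K_1\psi)^T+(f'/\sigma)(K_2\psi)(K_2\psi)^T .
\]
For $\delta\psi=K_2(G+f'K_1)\psi$, the anticommutation rules and the antisymmetry of $K_1K_2G$ give
\[
(G+f'K_1)\delta\psi=(1-f'^2)K_2\psi,\qquad K_1\psi\cdot\delta\psi=0,\qquad K_2\psi\cdot\delta\psi=s(z+z^{-1})+2f'\sigma .
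\]
Therefore (\ref{wave}) holds when
\be
z+z^{-1}=-\frac{(1+f'^2)\,\sigma}{f's}\,.
\ee
If $f'(\sigma)\neq0$ and $s>(1+f'^2)\sigma/2|f'|$, then $z$ is a non-real phase, $\delta\psi\neq0$, and $c$ is purely imaginary. Perturbations grow at a rate proportional to their wave number. Hence {\it every interacting standard extension has backgrounds on which the linearized initial value problem is ill posed.} For the standard ModMax extension $f'$ is constant, and this happens at arbitrarily weak fields. [As a check, the standard Born--Infeld extension \cite{GR} is $H=\sqrt{1+u+v}-1$ with $v=s^2-\sigma(B)^2$. When $B$ has the form (\ref{bg}) with $\alpha_1=\alpha_2$, its Hessian has eigenvalue $(1-s)/(1+s)$ on $K_2B$ and $1$ on $C(n)K_2B$. This gives $c^2=(1-s)/(1+s)$ directly.]

We now construct theories that are causal on {\it all} backgrounds. Let
\be
I(\psi)\equiv\frac1D\,T^{\mu\nu}T_{\mu\nu},\qquad W\equiv\sqrt I,\qquad \rho/\sqrt d\leq W\leq\rho .
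\label{W}
\ee
The inequalities hold at rest, where the $d$ pressures lie in $[-\rho,\rho]$ and sum to $\rho$. They then hold everywhere by invariance and continuity.

For the lower bound in (\ref{crit}), note that $\mu^2+I(\psi+t\delta)$ is a non-negative quartic in $t$, with leading coefficient $I(\delta)$. If $I(\delta)>0$, we can group its roots in conjugate pairs and write its square root as
\[
W(\delta)\,|(t-t_1)(t-t_2)|=W(\delta)\max_\varphi{\rm Re}\left[e^{i\varphi}(t-t_1)(t-t_2)\right].
\]
Adding $W(\delta)t^2$ makes this a maximum of convex functions. If $I(\delta)=0$, the polynomial is at most quadratic, and its square root is already convex. So wherever $\mu^2+I>0$,
\be
\big(\sqrt{\mu^2+I}\,\big)''(\delta,\delta)\geq-2W(\delta)\geq-|\delta|^2 .
\label{low}
\ee

For the upper bound, let $\psi$ be at rest and $|\delta|=1$. Expand $T(\psi+t\delta)=T+2tS+t^2\tau$, so that $D\,I''(\delta,\delta)=8S^{\mu\nu}S_{\mu\nu}+4T^{\mu\nu}\tau_{\mu\nu}$. By (\ref{T}), $S^{00}$ and the eigenvalues of $S^{ij}$ are at most $\frac12|\psi|$ in modulus, while the $S^{0i}$ contribute negatively. Thus $S^{\mu\nu}S_{\mu\nu}\leq D\rho/2$. Diagonalizing $T$ gives $T^{\mu\nu}\tau_{\mu\nu}\leq D\rho/2$ as well. Therefore $I''\leq6\rho$, and by concavity of the square root and (\ref{W}),
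\be
\big(\sqrt{\mu^2+I}\,\big)''\leq\frac{3\rho}{\sqrt{\mu^2+I}}\leq3\sqrt d\qquad\mbox{at rest}.
\label{up}
\ee
Comparing with (\ref{crit}), we find that
\be
V=a\left(\sqrt{\mu^2+I}-\mu\right),\qquad\mu>0,\qquad0<a<\frac1{3\sqrt{D-1}}\,,
\label{model}
\ee
{\it defines through (\ref{Leg}) an interacting, real analytic, Lorentz and duality invariant Hamiltonian that is causal at all field strengths.} For $\mu=0$ the model is conformal, and causal wherever $I\neq0$. In $D=10$ this last model is the one proposed in \cite{HLS}, which is therefore causal on those backgrounds for $0<a<1/9$.

Finally, we ask which weak-field expansions can belong to a causal theory. Let $H_0=s-2Q+O(B^5)$, with $Q$ quartic, be any smooth solution of (\ref{DS}) near $B=0$. It corresponds to a function $V_0=Q+O(\psi^5)$ on a small ball. Since $s$ is convex along boosts, each orbit meets the ball in a connected set, so $V_0$ extends to an invariant function for small $W$. Letting $z\to0$ in $G+M>0$ shows that causality requires $M(\delta_+,\delta_+)\geq0$. Counting boost weights gives
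\be
Q''(\psi)(\delta_+,\delta_+)=2Q(\delta_++\psi_-),
\label{QQ}
\ee
as for any invariant quartic. So we need $Q(\psi_++\psi_-)\geq0$ for all pairs of opposite plane waves, which is the familiar forward positivity bound \cite{Ad}. We show that nothing more is needed if the bound is strict, that is, if
\be
Q(\psi_++\psi_-)\geq q\,|\psi_+|^2|\psi_-|^2\quad\mbox{for some }q>0 .
\label{pos}
\ee

Choose a smooth cutoff $\beta(W)$, equal to 1 for $W\leq2$ and to 0 for $W\geq3$. Choose also a smooth $\ell(W)$ that vanishes for $W\leq1$, has $\ell''>0$ for $1<W<4$, and is affine for $W\geq4$. With constants $\Lambda$ and $\epsilon$ to be fixed, put
\be
V_\epsilon(\psi)=\epsilon^{-4}V_0(\epsilon\psi),\qquad U=\beta(W)V_\epsilon+\Lambda\,\ell(W),\qquad V(\psi)=\epsilon^4U(\psi/\epsilon).
\ee
Then $V$ is smooth and invariant, $V=V_0$ for $W\leq\epsilon^2$, and $V''(\psi)=\epsilon^2U''(\psi/\epsilon)$. It therefore suffices to bound $U''$ from below everywhere, and from above at rest, uniformly for small $\epsilon$. We work in the ball $s\leq4\sqrt d$. By (\ref{W}), it meets every orbit with $W\leq3$ and contains every field at rest with $W\leq4$. Let $\|\cdot\|$ be the $C^4$ norm on this ball; note that $\|V_\epsilon-Q\|\to0$ as $\epsilon\to0$.

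The first step is an estimate for any smooth invariant $A$. At a point with $\psi_-=0$, every derivative of $A$ along directions of positive total weight vanishes. Indeed, a boost that contracts $\psi_+$ leaves such a derivative unchanged, while keeping the point in the ball and supplying a factor that tends to zero. This applies to $A''(\delta_+,\delta_+)$, $A''(\delta_+,\delta_0)$ and $A'''(\delta_+,\delta_+,\delta_-)$. Taylor's theorem in $\psi_-$ then gives
\be
|A''(\delta_+,\delta_+)|\leq\|A\|\,|\psi_-|^2|\delta_+|^2,\qquad
|A''(\delta_+,\delta_0)|\leq\|A\|\,|\psi_-|\,|\delta_+|\,|\delta_0| .
\label{Tay}
\ee

The second step is to show that, in the ball and for $W\leq3$,
\be
U''(\delta_+,\delta_+)\geq q\,|\psi_-|^2|\delta_+|^2 .
\label{Upos}
\ee
Since $W(\delta_+)=0$, (\ref{low}) gives $W''(\delta_+,\delta_+)\geq0$, so the $\ell$ term never contributes negatively. For $W\leq2$ and small $\epsilon$, (\ref{Upos}) follows from (\ref{QQ}), (\ref{pos}), and (\ref{Tay}) with $A=V_\epsilon-Q$. For $2\leq W\leq3$, let $\ell_0>0$ be a lower bound for both $\ell'/W$ and $\ell''$. The second derivative of $\ell(W)$ along $\delta_+$ is then
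\[
\ell'W''+\ell''W'^2\geq\ell_0(WW''+W'^2)=\tfrac12\ell_0I''=\ell_0\,I(\delta_++\psi_-)\geq(\ell_0/d)\,|\psi_-|^2|\delta_+|^2 .
\]
The last step uses (\ref{W}) and $\rho(\delta_++\psi_-)=|\delta_+||\psi_-|$, which holds because the boost that equalizes the two norms brings this field to rest. By (\ref{Tay}), we obtain (\ref{Upos}) on fixing $\Lambda$, independently of $\epsilon$, so that $\Lambda\ell_0/d\geq q+\|\beta V_\epsilon\|$ for all small $\epsilon$.

The third step is to pass to all frames. Let $\kappa$ bound $\|U\|$ for small $\epsilon$. Given $G(z,n)$, we may take $z\leq1$ by reversing $n$ if necessary. In the same region, (\ref{Tay}) and (\ref{Upos}) give
\begin{align*}
U''(\delta,\delta)&\geq q|\psi_-|^2|\delta_+|^2-2\kappa|\psi_-||\delta_+||\delta_0|-2\kappa|\delta_+||\delta_-|-\kappa\left(|\delta_0|^2+|\delta_-|^2\right)\\
&\geq-(\kappa^2/q)|\delta_0|^2-\kappa\left(z|\delta_+|^2+z^{-1}|\delta_-|^2\right)-\kappa\left(|\delta_0|^2+z^{-1}|\delta_-|^2\right)\\
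&\geq-(\kappa^2/q+2\kappa)\;\delta\cdot G\delta .
\end{align*}
Hence $U''\geq-(\kappa^2/q+2\kappa)$ on the whole of every orbit with $W\leq3$. For $W\geq3$ we have $U=\Lambda\ell(W)$, and (\ref{low}) gives $U''\geq-\Lambda\ell'(4)$. At rest, $U''\leq\kappa$ for $W\leq4$, while (\ref{up}) gives $U''\leq3\sqrt d\,\Lambda\ell'(4)$ for $W\geq4$. For small $\epsilon$, therefore, $V''\geq-\frac12$ everywhere and $V''\leq\frac12$ at rest, so (\ref{crit}) holds.

We have shown that {\it any smooth local solution of the Dirac--Schwinger condition whose quartic term obeys (\ref{pos}) coincides near $B=0$ with a smooth Hamiltonian that is Lorentz invariant and causal for all $B$.} The continuation keeps all duality symmetries of $H_0$, since $W$ has them. For a single chiral 4-form in $D=10$, $Q$ is necessarily a multiple of $I$ \cite{BLM2,AEM}. A negative multiple is then acausal, while for a positive one causality places no restriction at all on the higher couplings built from the 81 invariants.

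We have not classified the borderline expansions, in which $Q(\psi_++\psi_-)$ is non-negative but vanishes for some pair of nonzero waves. The standard extensions, with $Q\propto\sigma^2$, are of this kind, and show that such models can fail. The range of $a$ in (\ref{model}) is sufficient, and we do not claim that it is optimal. Our results concern propagation on a given background, and leave open the formation of shocks in the full nonlinear evolution.

\end{document}
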